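\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\eps}{\varepsilon}

\title[Uniform stability of the Wonham filter]{Stability of the Wonham filter uniformly over the observations: a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the ergodic finite Markov chains whose Wonham filter forgets its initial condition at an exponential rate independent of the observation function and of the noise intensity $\sigma$. The only obstruction is a pair of initial distributions which give the same law to some function of the chain, but cannot be coupled along it. On every strongly connected transition graph, this obstruction is absent for almost all rates. For a fixed observation function, the stability index either stays away from zero or is $O(\sigma^2|\log\sigma|^5)$ as $\sigma\to0$, and the power $2$ is sharp. For an arbitrary finite signal, ergodic or not, stability implies exponential stability, with a rate given by an inequality of Cheeger type.
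\end{abstract}

\maketitle

\section{Introduction}

A nonlinear filter has to be started from a prior distribution, which in practice is a guess. One hopes that the resulting error dies out, and that its rate of decay can be bounded from the dynamics of the signal alone, however the signal is measured. This paper determines when such a bound exists for signals with finitely many states.

Let $X$ be a Markov chain on $\mathbb S=\{1,\dots,n\}$, $n\ge2$, with transition intensities matrix $\Lambda=(\lambda_{ij})$, observed through
\[
Y_t=\int_0^th(X_s)\,ds+\sigma W_t .
\]
Here $h:\mathbb S\to\mathbb R$, and $W$ is a Wiener process independent of $X$. We write $P^\nu$ for the probability under which $X_0$ has distribution $\nu$, and $\pi^\beta_t$ for the Wonham filter \cite{W} started from $\beta$, viewed as a functional of $Y$. Under $P^\nu$, the filter $\pi^\nu_t$ is the true conditional distribution of $X_t$, and $\pi^\beta_t$ is the wrongly initialized one. The filter is called \emph{stable} if $E^\nu\|\pi^\nu_t-\pi^\beta_t\|\to0$ whenever $\nu\ll\beta$, where $\|\cdot\|$ is the total variation norm. For irreducible $\Lambda$ and $\sigma>0$, the \emph{stability index} $\gamma_\sigma(h)$ is the smallest $\gamma$ such that, for all $\nu$ and $\beta$,
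\[
\varlimsup_{t\to\infty}\frac1t\log\|\pi^\nu_t-\pi^\beta_t\|\le\gamma\qquad P^\nu\text{-a.s.}
\]

The study of this index began with Delyon and Zeitouni \cite{DZ}. Atar and Zeitouni \cite{AZ} proved that $\gamma_\sigma(h)\le-2\min_{i\ne j}\sqrt{\lambda_{ij}\lambda_{ji}}$; see \cite{CF} for pathwise refinements. Baxendale, Chigansky and Liptser \cite{BCL} showed that $\gamma_\sigma(h)<0$ for every irreducible $\Lambda$, and that
\begin{equation}\label{bcl}
\gamma_\sigma(h)\le-\sum_r\mu_r\min_{i\ne r}\lambda_{ri},
\end{equation}
where $\mu$ is the invariant distribution. Further constants free of $h$ and $\sigma$, such as the sum of the off-diagonal column minima of $\Lambda$, come from the conditional Poincar\'e inequality of Kim, Mehta and Meyn \cite{KMM}. All these explicit bounds vanish unless some state is joined to every other state by a single transition. On the other hand, an ergodic signal may have an unstable filter when $\sigma=0$, as Kaijser \cite{Kai} found in discrete time; see also \cite{DZ,BCL}. This led the authors of \cite{BCL} to ask which ergodic properties of the signal pass to the filter for every observation structure.

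For nonergodic signals, \cite{BCL} gives identifiability conditions which suffice for stability. Van Handel \cite{vH} proved that, for $\sigma>0$, stability is equivalent to detectability. For noiseless observations of an ergodic chain in discrete time, Chigansky and van Handel \cite{CvH} characterized stability by the presence of a rank one matrix in the closure of a matrix cone. These results give no rate. Kim and Mehta \cite{KM}, and recently Mehta \cite{Me} in discrete time, obtain decay estimates in terms of a Poincar\'e constant, which depends on the current value of the filter and may degenerate.

We answer the question of \cite{BCL} as far as exponential forgetting is concerned. For an irreducible $\Lambda$,
\[
\sup_{h,\ \sigma>0}\gamma_\sigma(h)<0
\]
holds if and only if no partition of $\mathbb S$ admits a pair of distributions which we call \emph{twins}. This is a finite algebraic condition. It holds in all the cases covered by the bounds above, for all birth and death chains, and for almost all rates on any strongly connected graph. When it fails, we determine how fast the index can vanish as $\sigma\to0$, up to a logarithmic factor. We also show that every stable finite state filter is exponentially stable. In particular, detectability gives an exponential rate.

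Several ideas come from earlier work. The conditional expectation of the initial likelihood ratio given the observations and the current state is the main object in \cite{BCL}, and conditional variances are used in \cite{KMM,KM,Me}. The use of exterior products goes back to \cite{DZ,AZ}. Twins are a classical counterpart of the dark subspaces of Maassen and K\"ummerer \cite{MK}, whose absence gives exponential purification and stability of quantum trajectories \cite{BFPP,BAGG}. Distributions with equal output laws play a similar role in the work of Chen and Kiefer \cite{CK}. Lemma \ref{onestep} is in the spirit of the Cheeger inequality of Lawler and Sokal \cite{LS}.

Section \ref{s2} contains the contraction inequality and the definition of twins, and section \ref{s3} gives examples. The main results are stated in section \ref{s4}. Their proofs occupy sections \ref{s5} and \ref{s6} and the appendix.

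\section{Preliminaries}\label{s2}

\subsection{Notations}

In this section $\Lambda$ is arbitrary and $\sigma=0$ is allowed. Measures on $\mathbb S$ are row vectors, $\|\cdot\|$ is the $\ell^1$ norm, and $\mathbf 1$ is the column of ones. We write $P^i$ and $\pi^i_t$ when the initial distribution is the point mass $\delta_i$. Let $\Y_t$ be generated by $(Y_s)_{s\le t}$, and let $\G_t$ be generated by $\Y_t$ and $X_t$. For a signed measure $\theta$ on $\mathbb S$, put $P^\theta=\sum_i\theta_iP^i$, and let $\|P^\theta\|_{\mathscr H}$ be its total variation on a $\sigma$-algebra $\mathscr H$. For $\nu\ll\beta$, put
\[
\chi(\nu|\beta)=\Big(\sum_{i:\beta_i>0}(\nu_i-\beta_i)^2/\beta_i\Big)^{1/2}.
\]

When $\sigma>0$, let $H$ be the diagonal matrix with entries $h(i)$, and let $J_{s,t}$ solve the Zakai equation
\begin{equation}\label{zakai}
dJ_{s,t}=J_{s,t}(\Lambda\,dt+\sigma^{-2}H\,dY_t),\qquad J_{s,s}=I.
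\end{equation}
Then $\pi^\beta_t=\beta J_{0,t}/\|\beta J_{0,t}\|$, and $\|\beta J_{0,t}\|$ is the density of the $P^\beta$-law of $(Y_s)_{s\le t}$ with respect to the law of $\sigma W$.

\subsection{Filter stability}

For $T>0$ define
\begin{equation}\label{kappa}
\begin{aligned}
\Phi_T(\theta)&=\|P^\theta\|_{\Y_T}+\big(\|\theta\|-\|P^\theta\|_{\G_T}\big),\\
\kappa_T&=\min\{\Phi_T(\theta):\ \theta\mathbf 1=0,\ \|\theta\|=1\}\in[0,1].
\end{aligned}
\end{equation}
Both terms of $\Phi_T$ are nonnegative. The first measures the part of $\theta$ which is revealed by the observations. The second measures the part which can no longer be recovered from the observations and the current state. Every $\theta$ in \eqref{kappa} has the form $(p-q)/2$, where $p$ and $q$ are distributions with disjoint supports.

\begin{theorem}\label{cheeger}
For all $T>0$ and $\nu\ll\beta$,
\begin{align}
E^\nu\|\pi^\nu_t-\pi^\beta_t\|&\le\chi(\nu|\beta)\,(1-\kappa_T^2/16)^{\lfloor t/T\rfloor},\qquad t\ge0,\label{mean}\\
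\varlimsup_{t\to\infty}\frac1t\log\|\pi^\nu_t-\pi^\beta_t\|&\le-\frac{\kappa_T^2}{16\,T}\qquad P^\nu\text{-a.s.}\label{as}
\end{align}
Conversely, let $p,q$ have disjoint supports, and take $\nu=p$ and $\beta=(p+q)/2$. Then $\chi(\nu|\beta)=1$ and
\begin{equation}\label{conv}
E^\nu\|\pi^\nu_T-\pi^\beta_T\|\ge1-\Phi_T\big((p-q)/2\big).
\end{equation}
\end{theorem}

Thus the worst ratio of the mean error at time $T$ to $\chi(\nu|\beta)$ lies between $1-\kappa_T$ and $1-\kappa_T^2/16$. The proof rests on the following lemma. The square root stands inside the expectation, and this is what makes the constant independent of the prior.

\begin{lemma}\label{onestep}
Under any $P^\beta$, let $\xi$ be a function of $X_0$ and $\eta=E(\xi|\G_T)$. Then
\[
E\sqrt{\Var(\eta|\Y_T)}\le(1-\kappa_T^2/16)\sqrt{\Var\xi}.
\]
\end{lemma}

\begin{proof}
We drop the index $T$, and may assume $E\xi=0$ and $E\xi^2=1$. Put $m=E(\xi|\Y)$, $\Sigma=\Var(\eta|\Y)$ and $w=\Var(\xi|\G)$. Define nonnegative numbers by
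\[
a^2=Ew,\qquad b^2=Em^2,\qquad d^2=E(1-\sqrt\Sigma)^2,\qquad\delta=1-E\sqrt\Sigma .
\]
Since $E\Sigma=1-a^2-b^2$, we have $a^2+b^2+d^2=2\delta$.

If $\zeta=g(X_0)$ is centered, then \eqref{kappa}, applied to $\theta_i=g(i)\beta_i$, gives
\[
\kappa E|\zeta|\le E|E(\zeta|\Y)|+E|\zeta-E(\zeta|\G)| .
\]
The choice $\zeta=\xi$ yields $\kappa E|\xi|\le b+a$. For $\zeta=\xi^2-1$, note that
\[
E(\zeta|\Y)=\Sigma-1+m^2+E(w|\Y),\qquad\zeta-E(\zeta|\G)=\xi^2-\eta^2-w .
\]
By the Cauchy--Schwarz inequality, $E|\Sigma-1|\le2d$ and $E|\xi^2-\eta^2|\le2a$. Hence
\[
\kappa E|\xi^2-1|\le2d+2a+2a^2+b^2 .
\]
Since $1-|x|\le(1-x^2)^+$, we have $1\le E|\xi|+\frac12E|\xi^2-1|$. Therefore
\[
\kappa\le2a+b+d+a^2+b^2/2\le\sqrt{12\delta}+2\delta .
\]
If $\delta<\kappa^2/16$, the right-hand side is less than $(\sqrt3/2+1/8)\kappa<\kappa$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cheeger}]
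We work under $P^\beta$, and put
\[
\xi=\frac{d\nu}{d\beta}(X_0),\quad\eta_t=E(\xi|\G_t),\quad m_t=E(\xi|\Y_t),\quad\Sigma_t=\Var(\eta_t|\Y_t).
\]
Then $m_t$ is the density of $P^\nu$ on $\Y_t$, and $\Sigma_0=\chi(\nu|\beta)^2$. By the Bayes formula,
\begin{equation}\label{bayes}
m_t\|\pi^\nu_t-\pi^\beta_t\|=E\big(|\eta_t-m_t|\,\big|\,\Y_t\big)\le\sqrt{\Sigma_t}.
\end{equation}
The Markov property gives $\eta_{t+s}=E(\eta_t|\G_{t+s})$. Given $\Y_t$, the variable $\eta_t$ is a function of $X_t$, and $(X_{t+\cdot},Y_{t+\cdot}-Y_t)$ is a copy of the model with prior $\pi^\beta_t$. So Lemma \ref{onestep} gives
\[
E\big(\sqrt{\Sigma_{t+s}}\,\big|\,\Y_t\big)\le(1-\kappa_s^2/16)\sqrt{\Sigma_t}.
\]
In particular, $\sqrt{\Sigma_t}$ is a supermartingale, and \eqref{mean} follows from \eqref{bayes}.

The left-hand side of \eqref{bayes} is right continuous for $t>0$. By the maximal inequality, its supremum over $t\ge kT$ exceeds $\rho^k$ with probability at most $\chi(\nu|\beta)\rho^{-k}(1-\kappa_T^2/16)^k$. This is summable for every $\rho>1-\kappa_T^2/16$. Since $m_t$ has a positive limit $P^\nu$-a.s., the Borel--Cantelli lemma gives \eqref{as}.

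In the setting of \eqref{conv}, put $\theta=(p-q)/2=\nu-\beta$. By \eqref{bayes}, the left-hand side of \eqref{conv} equals
\[
E|\eta_T-m_T|\ge E|\eta_T-1|-E|m_T-1|=\|P^\theta\|_{\G_T}-\|P^\theta\|_{\Y_T}.\qedhere
\]
\end{proof}

\subsection{Twins}

Fix a partition of $\mathbb S$ into \emph{blocks}, and let $Z_t$ be the block containing $X_t$. Let $\Pi_B$ be the coordinate projection on a block $B$, and put
\[
\Lambda_{BB'}=\Pi_B\Lambda\Pi_{B'},\qquad S_B(s)=\Pi_Be^{s\Lambda_{BB}} .
\]
A \emph{block path} $z$ consists of a word $B_0\dots B_k$ with $B_j\ne B_{j+1}$, together with sojourn times $s_0,\dots,s_k>0$. Set
\[
M(z)=S_{B_0}(s_0)\Lambda_{B_0B_1}S_{B_1}(s_1)\cdots\Lambda_{B_{k-1}B_k}S_{B_k}(s_k).
\]
If $\sum s_j=t$, then $(pM(z))_j$ is the density, under $P^p$, of $Z$ following $z$ on $[0,t]$ and $X_t=j$. The entry $M(z)_{ij}$ is positive exactly when some path of the chain leads from $i$ to $j$ through the word of $z$. This does not depend on the sojourn times.

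\begin{definition}
Distributions $p$ and $q$ are \emph{twins} for the partition if, for every block path $z$,
\begin{enumerate}
\item[(T1)] $\|pM(z)\|=\|qM(z)\|$;
\item[(T2)] $pM(z)$ and $qM(z)$ have disjoint supports.
\end{enumerate}
\end{definition}

Condition (T1) says that $Z$ has the same law under $P^p$ and $P^q$. Equivalently, $(p-q)A\mathbf1=0$ for every product $A$ of the matrices $\Lambda$ and $\Pi_B$, which is a finite linear system. Condition (T2) says that two paths which start in $\supp p$ and $\supp q$ and spell the same word never end at the same state. This is a reachability condition for pairs of states, and it involves only the supports. So the existence of twins is decided by finitely many linear feasibility problems.

If $(p,q)$ are twins and $pM(z)\ne0$, then $pM(z)$ and $qM(z)$, once normalized, are twins carried by a single block. For irreducible $\Lambda$, any given state can be brought into the support of the first twin in this way. The partition with one block then has no twins, since (T2) fails.

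The \emph{partition of $h$} is the partition into the level sets of $h$.

\begin{proposition}\label{zeros}
Let $p,q$ have disjoint supports, let $T>0$, and consider the partition of $h$.
\begin{enumerate}
\item If $\sigma=0$, then $\Phi_T((p-q)/2)=0$ if and only if $p,q$ are twins.
\item If $\sigma>0$, then $\Phi_T((p-q)/2)=0$ if and only if {\rm(T1)} holds and no state is accessible from both $\supp p$ and $\supp q$.
\end{enumerate}
\end{proposition}

\begin{proof}
The quantity in question vanishes exactly when $P^p$ and $P^q$ agree on $\Y_T$ and are singular on $\G_T$.

For $\sigma=0$, the algebra $\Y_T$ is generated by $(Z_s)_{s\le T}$, up to null sets. Agreement on $\Y_T$ means that (T1) holds for paths of duration at most $T$, and hence for all paths, by analyticity in the sojourn times. Singularity on $\G_T$ is (T2).

For $\sigma>0$, the characteristic functional of $Y$ is that of $\int h(X_s)ds$ times a nonvanishing factor. So agreement on $\Y_T$ is again (T1). By the Girsanov theorem, the $P^p$-law of $((Y_s)_{s\le T},X_T)$ is equivalent to the product of the law of $\sigma W$ and $pe^{T\Lambda}$. This gives the condition for singularity.
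\end{proof}

\section{Examples}\label{s3}

In this section $\Lambda$ is irreducible. Its graph has an edge $i\to j$ when $\lambda_{ij}>0$.

\subsection{Signals without twins}

Let $r(U)$ be the Perron root of the principal submatrix of $\Lambda$ on $U\subset\mathbb S$, that is, its eigenvalue with the largest real part. Single states count as strongly connected sets.

\begin{proposition}\label{examples}
No partition admits twins if any one of the following holds.
\begin{enumerate}
\item Some state is joined to each other state by an edge in at least one direction.
\item $X$ is a birth and death chain.
\item $r(U)\ne r(U')$ for all disjoint, nonempty, strongly connected sets $U,U'$.
\end{enumerate}
For each strongly connected graph, {\rm(3)} holds for all positive rates on its edges outside a relatively closed set of Lebesgue measure zero.
\end{proposition}

\begin{proof}
Suppose that twins $p,q$ exist. We may assume that they are carried by a block $B$. Two paths from $\supp p$ and $\supp q$ with the same word cannot end at adjacent states, since one more jump inside the last block would violate (T2).

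(1) We may assume that $p$ charges the distinguished state. That state is adjacent to each state of $\supp q$, a contradiction.

(2) Take a path from $\supp p$ which visits both $1$ and $n$. By (T1), some path from $\supp q$ has the same word. Run the two paths so that they change blocks simultaneously and otherwise move one at a time. Their order must change, so at some moment they coincide or are adjacent, a contradiction.

(3) Let $U$ and $U'$ be the sets accessible inside $B$ from $\supp p$ and $\supp q$. They are disjoint by (T2). Since $s^{-1}\log\|pS_B(s)\|\to r(U)$ as $s\to\infty$, and likewise for $q$, (T1) gives $r(U)=r(U')$. These roots are attained on strongly connected components of $U$ and $U'$, which contradicts (3).

Finally, fix $U,U'$ as in (3), and an edge leaving $U$. Increasing the rate of this edge strictly decreases $r(U)$ and does not change $r(U')$. So the closed set $\{r(U)=r(U')\}$ is null by the Fubini theorem.
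\end{proof}

\subsection{Signals with twins}\label{cycle}

Consider the cycle $1\to2\to3\to4\to1$ with rates $\lambda_1,\dots,\lambda_4$. If a partition admits twins, then every block carries twins. These must charge different maximal arcs of the block, since otherwise both could be driven to the end of one arc. The only possible partition is therefore $\{1,3\},\{2,4\}$. It admits twins exactly when
\[
\lambda_1=\lambda_3\quad\text{and}\quad\lambda_2=\lambda_4 .
\]
Equal rates give the counterexample of \cite{DZ,BCL}. So the existence of twins depends on the rates and not only on the graph. Reversibility does not exclude them: for the symmetric walk on $\mathbb Z/6\mathbb Z$, partitioned by residues modulo $3$, the masses $\delta_0$ and $\delta_3$ are twins.

\begin{proposition}\label{sharp}
For the four-state cycle and any $h$, there is $c>0$ such that $\gamma_\sigma(h)\le-c\sigma^2$ for $0<\sigma\le1$.
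\end{proposition}

\begin{proof}
Put $\eps=\sigma^2$ and $J=J_{0,\eps}$. By the Kallianpur--Striebel formula, $J_{ij}=(e^{\eps\Lambda})_{ij}\,l_{ij}$, where $l_{ij}$ is an average, over paths $x$ from $i$ to $j$, of
\[
\exp\Big(\sigma^{-1}\int_0^\eps h(x_s)\,dW_s+O(1)\Big).
\]
By the Jensen inequality, $El_{ij}^{\pm1}\le C$ for every initial state. Also, $(e^{\eps\Lambda})_{ij}$ is of order $\eps^{d(i,j)}$, where $d(i,j)\in\{0,1,2,3\}$ is the residue of $j-i$. The number $d(i,k)+d(j,l)-d(i,l)-d(j,k)$ is a multiple of $4$ and is at most $6$. Hence, with probability at least $1/2$,
\[
\psi=\min_{i,j,k,l}\frac{J_{ik}J_{jl}}{J_{il}J_{jk}}\ge c\eps^4 .
\]
By Birkhoff's theorem (see \cite[section 5.1]{BCL}), $J$ contracts the Hilbert projective metric by the factor $(1-\sqrt\psi)/(1+\sqrt\psi)$. This metric dominates a multiple of the total variation distance. So each time step of length $\eps$ contracts it, and does so by a factor $1-c\eps^2$ with conditional probability at least $1/2$. The law of large numbers gives $\gamma_\sigma(h)\le-c\eps$.
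\end{proof}

\section{Main results}\label{s4}

\subsection{Ergodic case}

\begin{theorem}\label{main}
For irreducible $\Lambda$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\sup_{h,\,\sigma>0}\gamma_\sigma(h)<0$.
\item[(b)] There is $c>0$ such that, for all $h$, $\sigma>0$, $\nu\ll\beta$ and $t\ge0$,
\[
E^\nu\|\pi^\nu_t-\pi^\beta_t\|\le2\chi(\nu|\beta)e^{-ct}.
\]
\item[(c)] No partition of $\mathbb S$ admits twins.
\end{enumerate}
\end{theorem}

Together with Proposition \ref{examples}, this gives the following.

\begin{corollary}
On every strongly connected graph, {\rm(a)} and {\rm(b)} hold for an open set of rates of full Lebesgue measure. They hold for all rates in cases {\rm(1)} and {\rm(2)} of Proposition \ref{examples}.
\end{corollary}

Case (1) contains every $\Lambda$ for which \eqref{bcl} is negative. The necessity of (c) comes from a dichotomy, which holds for each observation function separately.

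\begin{theorem}\label{dich}
Let $\Lambda$ be irreducible and fix $h$.
\begin{enumerate}
\item If the partition of $h$ admits no twins, then $\sup_{\sigma>0}\gamma_\sigma(h)<0$.
\item If it admits twins, then there is $C$ such that, for all small $\sigma>0$,
\[
\gamma_\sigma(h)\ge-C\sigma^2|\log\sigma|^5 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
By Proposition \ref{sharp}, the power $\sigma^2$ cannot be improved. For the example of \cite{DZ,BCL}, we obtain $-\gamma_\sigma(h)=\sigma^{2+o(1)}$.
\end{remark}

\begin{remark}
We do not determine the value of the supremum in (a). The uniform rate which we obtain is $\inf_{h,\sigma}\kappa_1^2/16$, and its positivity is proved by compactness. When \eqref{bcl} is negative, it may be the better numerical bound.
\end{remark}

\subsection{Nonergodic case}

\begin{theorem}\label{nonerg}
For arbitrary $\Lambda$, $h$ and $\sigma\ge0$, the following are equivalent.
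\begin{enumerate}
\item[(a)] The filter is stable.
\item[(b)] $\kappa_T>0$ for every $T>0$, so that the filter is exponentially stable in the senses \eqref{mean} and \eqref{as}.
\item[(c)] There is no pair $p,q$ as described in Proposition \ref{zeros}.
\end{enumerate}
If $\sigma>0$ and $\mathbb S$ is a union of noncommunicating ergodic classes, then {\rm(c)} holds if and only if the stationary laws of the process $h(X)$ on these classes are pairwise different.
\end{theorem}

For $\sigma>0$, (a) is equivalent to detectability by \cite{vH}, and the new assertion is the exponential rate. The identifiability condition of \cite{BCL} asks that the stationary laws differ already in their means or covariances.

\section{Proofs for the ergodic case}\label{s5}

\subsection{Uniform bounds in the absence of twins}\label{suff}

For $\sigma>0$ and irreducible $\Lambda$, all entries of $J_{0,1}$ are positive \cite[section 5.1]{BCL}. So $\pi^\nu_1\ll\pi^\beta_1$ for any $\nu$ and $\beta$. Applying \eqref{as} conditionally on $\Y_1$, we get
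\begin{equation}\label{gk}
\gamma_\sigma(h)\le-\kappa_1^2/16 .
\end{equation}
The coefficient $\kappa_1$ depends on $h$ and $\sigma$ only through $g=h/\sigma$.

\begin{lemma}\label{compact}
Let $g_k$ be functions on $\mathbb S$ such that each sequence $|g_k(i)-g_k(j)|$ either is bounded or tends to infinity. Put $i$ and $j$ in the same block when it is bounded. If $\kappa_1(g_k)\to0$, then this partition admits twins.
\end{lemma}

\begin{proof}
Let $Y^k_t=\int_0^tg_k(X_s)ds+W_t$. Along a subsequence, the minimizers in \eqref{kappa} converge to some $(p-q)/2$, with $p,q$ disjointly supported. The function $\Phi_1$ is Lipschitz, uniformly in $k$. Hence the distance between the $P^p$-law and the $P^q$-law of $(Y^k_s)_{s\le1}$ tends to $0$. The distance between the two laws of $((Y^k_s)_{s\le1},X_1)$ tends to $2$.

For $t<1$ and small $\delta>0$, estimate $Z_t$ by the block of a state $i$ which minimizes $|\delta^{-1}(Y^k_{t+\delta}-Y^k_t)-g_k(i)|$. As $k\to\infty$, the error probability is at most $o(1)$ plus the probability of a jump of $X$ in $[t,t+\delta]$. Letting $k\to\infty$ and then $\delta\to0$, we see that $Z$ has the same finite dimensional distributions on $[0,1)$ under $P^p$ and $P^q$. By analyticity, (T1) holds.

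Write $g_k=c_k+r_k$, where $c_k$ is constant on blocks and $|r_k|\le C$. Then $Y^k$ is a function of $Z$ and of $U^k_t=\int_0^tr_k(X_s)ds+W_t$. So there are events $A_k$, determined by $Z$ and $U^k$ on $[0,1]$ and by $X_1$, such that $P^p(A_k)\to0$ and $P^q(A_k^c)\to0$. A Girsanov change of measure makes $U^k$ a Wiener process independent of $X$, and preserves the law of $X$. Its density has second moment at most $e^{C^2}$. By the Cauchy--Schwarz inequality, the two probabilities still tend to zero after this change. Therefore the laws of $((Z_s)_{s\le1},X_1)$ under $P^p$ and $P^q$ are singular, which is (T2).
\end{proof}

Every sequence $g_k$ has a subsequence as in the lemma. So (c) of Theorem \ref{main} implies $\inf_{h,\sigma}\kappa_1>0$. Then (a) and (b) follow from \eqref{gk} and \eqref{mean}.

If $g_k=h/\sigma_k$ with $h$ fixed, the partition in the lemma is either the partition of $h$ or the one with a single block. The latter has no twins. This proves Theorem \ref{dich}(1).

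\subsection{The proof of Theorem \ref{dich}(2)}

Assume that the partition of $h$ admits twins. Put $\eps=\sigma^2$ and $\ell=\log(1/\eps)$. Throughout, $\eps$ is small. The constants $c,C>0$ depend only on $\Lambda$ and $h$, and may change from line to line. Bounds on $P$ and $E$ hold for every initial distribution. We write $|\cdot|$ for Euclidean norms and the corresponding operator norms.

We need a lower bound for the growth of the exterior square $\wedge^2J_{0,t}$. Twins give such a bound on intervals where the noise does not obscure the path of $Z$. The difficulty is to exclude cancellations when intervals are joined. For this we pass to an irreducible part of the exterior square.

\medskip
\noindent\emph{An irreducible quotient.} Define operators on $\wedge^2\mathbb C^n$, acting on the right, by
\begin{gather*}
(x\wedge y)\widehat\Lambda=x\Lambda\wedge y+x\wedge y\Lambda,\qquad
(x\wedge y)G=xH\wedge y+x\wedge yH,\\
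(x\wedge y)K=xH\wedge yH .
\end{gather*}
Let $\mathcal A$ be the complex unital algebra which they generate, and put $L=\eps\widehat\Lambda+K$. The rescaled observation $\bar Y_s=\eps^{-1}(Y_{t+\eps s}-Y_t)$ is a standard Wiener process plus the bounded drift $h(X_{t+\eps s})$. By \eqref{zakai} and the It\^o formula, $A_s=\wedge^2J_{t,t+\eps s}$ solves
\begin{equation}\label{wedge}
dA_s=A_s(L\,ds+G\,d\bar Y_s),\qquad A_0=I .
\end{equation}
In particular, $\wedge^2J_{s,t}\in\mathcal A$.

\begin{lemma}\label{alg}
The algebra $\mathcal A$ contains $\wedge^2M(z)$ for every block path $z$. For small $\eps>0$, it is generated by $L$ and $G$.
\end{lemma}

\begin{proof}
On $\delta_i\wedge\delta_j$, the operators $G$ and $K$ act by $h(i)+h(j)$ and $h(i)h(j)$. So $Q_B=\wedge^2\Pi_B$ is a joint spectral projection of $G$ and $K$ (or zero), and it belongs to $\mathcal A$. The first claim follows from
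\[
\wedge^2S_B(s)=Q_B\exp(sQ_B\widehat\Lambda Q_B),\qquad\wedge^2\Lambda_{BB'}=\tfrac12Q_B\widehat\Lambda^2Q_{B'}\quad(B\ne B').
\]

Let $\Gamma_a$ be the spectral projections of $G$. The operator $\widehat\Lambda$ changes one index at a time. If such a change preserves $h(i)+h(j)$, it also preserves $h(i)h(j)$. Hence $\widehat\Lambda_0=\sum_a\Gamma_a\widehat\Lambda\Gamma_a$ commutes with $K$. The algebra generated by $L$ and $G$ contains
\[
\sum_a\Gamma_aL\Gamma_a=K+\eps\widehat\Lambda_0 .
\]
For small $\eps$, this operator has disjoint spectra on different eigenspaces of $K$, so $K$ is a polynomial in it. Thus that algebra contains $K$, and then also $\widehat\Lambda$.
\end{proof}

Choose a composition series $0=V_0\subset V_1\subset\cdots$ of the $\mathcal A$-module $\wedge^2\mathbb C^n$. It does not depend on $\eps$. The set of twins carried by a single block is compact and nonempty. Let $k\ge1$ be the least index such that $p\wedge q\in V_k$ for some such twins, and let $\mathcal D$ be the set of all those for which $p\wedge q\in V_k$. Give the irreducible module $V=V_k/V_{k-1}$ the quotient norm, and write $[\,\cdot\,]$ for the quotient map. By minimality of $k$ and compactness,
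\begin{equation}\label{lower}
|[p\wedge q]|\ge c,\qquad(p,q)\in\mathcal D .
\end{equation}
By Lemma \ref{alg}, $\mathcal D$ is invariant under multiplication by $M(z)$ followed by normalization, whenever the product is nonzero. In particular, each state is charged by $p$ for some $(p,q)\in\mathcal D$.

Let $R_{s,t}$ be the operator induced on $V$ by $\wedge^2J_{s,t}$, and define
\[
\Psi_{s,t}=\log\frac{|J_{s,t}|^2}{|R_{s,t}|},\qquad\Theta_{s,t}=\log\big(|J_{s,t}|\,|J_{s,t}^{-1}|\big).
\]
Since $|R^{\pm1}|\le|J^{\pm1}|^2$, we have $0\le\Psi_{s,t}\le2\Theta_{s,t}$. For $s\le t\le u$,
\begin{equation}\label{sub}
\Psi_{s,u}\le\Psi_{s,t}+\Psi_{t,u}+D_{s,t,u},\qquad D_{s,t,u}=\log\frac{|R_{s,t}|\,|R_{t,u}|}{|R_{s,u}|}\in[0,2\Theta_{t,u}].
\end{equation}
In the rescaled time, $J$ and $J^{-1}$ solve linear equations with bounded coefficients. So $E|J_{s,t}^{\pm1}|^2\le C$ when $t-s\le\eps$. As $\Theta$ is subadditive, it follows that
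\begin{equation}\label{crude}
P(\Theta_{s,s+\eps}>7\ell)\le C\eps^7,\qquad\big(E\Theta_{s,s+j\eps}^2\big)^{1/2}\le Cj,\quad j=1,2,\dots
\end{equation}

\medskip
\noindent\emph{Joining two intervals.} We use the Carbery--Wright inequality \cite{CW}. If $F$ is a nonzero real polynomial of degree at most $N$ in any number of independent Gaussian variables, then
\[
P\big(|F|\le\delta(EF^2)^{1/2}\big)\le C_N\delta^{1/N}.
\]
It extends to elements of the sum of the Wiener chaoses of order at most $N$, by approximation in $L^2$. It extends to complex $F$ by passing to the real or imaginary part.

\begin{lemma}\label{ball}
Let $A_s$ solve \eqref{wedge} on $V$, with $\bar Y$ a standard Wiener process, and let $\tau=\eps^{60}$. There is an integer $N\ge1$, independent of $\eps$, such that for every unit row $v$ and unit column $w$,
\[
P\big(|vA_\tau w|\le\eps^{15N}\big)\le C\eps^{14}.
\]
\end{lemma}

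\begin{proof}
With $G(s)=e^{sL}Ge^{-sL}$, the chaos expansion of $A_\tau$ is
\begin{equation}\label{chaos}
A_\tau=\sum_{j\ge0}\int_{0<s_1<\dots<s_j<\tau}G(s_1)\cdots G(s_j)\,d\bar Y_{s_1}\cdots d\bar Y_{s_j}\;e^{\tau L}.
\end{equation}
Let $\mathcal B$ be the unital algebra of operators on $V$ generated by $G(s)$, $s\in\mathbb R$. We claim that it acts irreducibly. Otherwise, the $\mathcal B$-invariant subspaces of some dimension strictly between $0$ and $\dim V$ form a nonempty projective algebraic set. This set is preserved by the group $\{e^{sL}\}$, and hence by its Zariski closure, which is connected and commutative. By the Borel fixed point theorem \cite[Theorem 10.4]{Bo}, such a group has a fixed point. This is a proper nonzero subspace invariant under $L$ and $G$, contrary to Lemma \ref{alg}. So the claim holds, and by Burnside's theorem $\mathcal B$ consists of all operators on $V$.

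Suppose that $\tr(aA_\tau)=0$ a.s. for some operator $a$. Then all the kernels in the expansion of $\tr(aA_\tau)$ vanish, and by analyticity they vanish for all real $s_1,\dots,s_j$. So $\tr(abe^{\tau L})=0$ for all $b\in\mathcal B$, and $a=0$. Thus the Hermitian form $a\mapsto E|\tr(aA_\tau)|^2$ is positive definite for small $\eps>0$. Its coefficients are the entries of
\[
\exp\big(\eps^{60}(L\otimes I+I\otimes\bar L+G\otimes\bar G)\big),
\]
so they are entire functions of $\eps$. Its determinant therefore vanishes to finite order at $\eps=0$. Hence its least eigenvalue is at least $\eps^{2N}$ for some $N\ge1$.

It follows that $F=vA_\tau w$ has $L^2$ norm at least $\eps^N$. Let $F_N$ be the sum of the terms of order at most $N$ in its expansion. By \eqref{chaos}, $F-F_N$ has $L^2$ norm at most $C\tau^{N/2}=C\eps^{30N}$. In particular, $F_N$ has norm at least $\eps^N/2$. The Carbery--Wright and Chebyshev inequalities give
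\[
P(|F|\le\eps^{15N})\le P(|F_N|\le2\eps^{15N})+P(|F-F_N|>\eps^{15N})\le C\eps^{14}.\qedhere
\]
\end{proof}

\begin{lemma}\label{glue}
If $s\le t$ and $u\ge t+\eps$, then $P(D_{s,t,u}>C\ell)\le C\eps^7$.
\end{lemma}

\begin{proof}
Write $R_{t,u}=AR'$, where $A=R_{t,t+\eps\tau}$ and $R'=R_{t+\eps\tau,u}$. Using singular vectors, choose unit vectors $v,w$, depending only on $R_{s,t}$ and $R'$, such that
\[
|R_{s,u}|\ge|R_{s,t}|\,|vAw|\,|R'| .
\]
Then $D_{s,t,u}\le\log(|A|/|vAw|)$.

Condition on $X$ and on the increments of $W$ outside $[t,t+\eps\tau]$. This fixes $v$ and $w$. The conditional law of $\bar Y$ on $[0,\tau]$ has a density with respect to Wiener measure, whose second moment is at most $C$. By Lemma \ref{ball} and the Cauchy--Schwarz inequality, $P(|vAw|\le\eps^{15N})\le C\eps^7$. Finally, $P(|A|>\eps^{-7})\le C\eps^7$, because $E|A|\le C$.
\end{proof}

\medskip
\noindent\emph{A single interval.} For a distribution $p$, let $p_t$ be the noiseless filter: $p_t=pM(z)/\|pM(z)\|$, where $z$ is the path of $Z$ on $[0,t]$. The following estimate is proved in the appendix.

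\begin{lemma}\label{approx}
If $p$ is carried by one block, then $E^p\|\pi^p_t-p_t\|\le C(1+t)\eps\ell^2$ for all $t>0$.
\end{lemma}

Call an interval $[s,t]$ \emph{bad} if $\Psi_{s,t}>3\ell$.

\begin{lemma}\label{bad}
Given the past of $(X,Y)$ up to time $s$, the interval $[s,s+t]$ is bad with probability at most $C(1+t)\eps\ell^2$.
\end{lemma}

\begin{proof}
By the Markov property, it suffices to take $s=0$ and to work under $P^i$. Fix $(p,q)\in\mathcal D$ with $p_i>0$. Since $P^i\le P^p/p_i$, we may work under $P^p$ instead. Write $J=J_{0,t}$.

By (T1), the pair $(Z,Y)$ has the same law under $P^p$ and $P^q$. Hence $\|pJ\|=\|qJ\|$ a.s., and Lemma \ref{approx} also bounds $E^p\|\pi^q_t-q_t\|$. We have $(p_t,q_t)\in\mathcal D$ and $\pi^p_t\wedge\pi^q_t\in V_k$. By \eqref{lower} and the Markov inequality, $|[\pi^p_t\wedge\pi^q_t]|\ge c$ outside an event of probability $C(1+t)\eps\ell^2$. Since
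\[
[p\wedge q]R_{0,t}=\|pJ\|^2\,[\pi^p_t\wedge\pi^q_t],
\]
we then have $|R_{0,t}|\ge c\|pJ\|^2$.

Also, $|J|\le\sum_j\|\delta_jJ\|$, and $E^p(\|\delta_jJ\|/\|pJ\|)=1$ for each $j$. So $|J|\le\|pJ\|/\eps$ outside an event of probability $n\eps$. Off these two events, $\Psi_{0,t}\le2\ell+C\le3\ell$.
\end{proof}

\medskip
\noindent\emph{Conclusion.} Choose $T\in(\frac1{2\eps},\frac1\eps]$ such that $T/\eps$ is a power of $2$. Consider the dyadic subintervals of $[0,T]$ of length at least $\eps$. There are at most $2\eps^{-2}$ of them, with at most $C\ell$ different lengths. Let $t_*$ be the length which lies in $[1,2)$. Let $\Omega_0$ be the event that the following hold, for a suitable $C$.
\begin{enumerate}
\item[(i)] $D\le C\ell$ for each dyadic interval longer than $\eps$, split at its midpoint.
\item[(ii)] $\Psi\le14\ell$ for each dyadic interval of length $\eps$.
\item[(iii)] Each dyadic interval of length $t_*$ contains at most $C\ell^2$ bad dyadic intervals.
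\end{enumerate}

We claim that $P(\Omega_0^c)\le C\eps^5$. For (i) and (ii), use Lemma \ref{glue} and \eqref{crude}. For (iii), fix an interval of length $t_*$ and a dyadic length $t\le t_*$. By Lemma \ref{bad}, the number of its bad dyadic subintervals of length $t$ is stochastically dominated by a binomial variable with mean at most $b_t=C\eps\ell^2/t$. By the exponential Markov inequality, this number exceeds $2b_t+7\ell$ with probability at most $\eps^7$. Since $\sum_t(2b_t+7\ell)\le C\ell^2$, a union bound proves the claim. By \eqref{crude}, the claim gives $E(\Psi_{0,T};\Omega_0^c)\le C$.

Starting from $[0,T]$, bisect bad intervals repeatedly, until each piece either is not bad or has length $\eps$. Let $\mathcal N$ be the number of bisections. By \eqref{sub}, (i) and (ii),
\[
\Psi_{0,T}\le C\ell(1+\mathcal N)\qquad\text{on }\Omega_0 .
\]
For each dyadic length $t\ge t_*$, Lemma \ref{bad} shows that the expected number of bad intervals of length $t$ is at most $CT\eps\ell^2\le C\ell^2$. These lengths contribute at most $C\ell^3$ to $E\mathcal N$. Each shorter bisected interval is bad and lies in a bad interval of length $t_*$. By (iii), such intervals contribute at most $C\ell^4$ to $E(\mathcal N;\Omega_0)$. We conclude that
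\[
E\Psi_{0,T}\le C\ell^5 .
\]

Next, Lemma \ref{glue}, \eqref{sub} and \eqref{crude} give
\[
ED_{0,jT,(j+1)T}\le C\ell+C\eps^{7/2}\eps^{-2}\le C\ell .
\]
By \eqref{sub} and the Markov property, $E\Psi_{0,jT}\le Cj\ell^5$ for all $j\ge1$. On the other hand,
\[
e^{-\Psi_{0,t}}\le\frac{|\wedge^2J_{0,t}|}{|J_{0,t}|^2}\le C\sum_{i,j}|\pi^i_t\wedge\pi^j_t|\le C\sum_i\|\pi^i_t-\pi^\mu_t\| .
\]
So $\varliminf_{t}\Psi_{0,t}/t\ge-\gamma_\sigma(h)$, $P^\mu$-a.s. By the Fatou lemma,
\[
-\gamma_\sigma(h)\le C\ell^5/T\le C\eps\ell^5 .
\]
This proves Theorem \ref{dich}(2). \qed

\subsection{The proof of Theorem \ref{main}}

In section \ref{suff} we showed that (c) implies (a) and (b). Suppose that some partition admits twins, and choose $h$ with this partition. Then (a) fails by Theorem \ref{dich}(2).

Take twins $p,q$ carried by one block, and put $\nu=p$ and $\beta=(p+q)/2$. Since $\|pJ_{0,t}\|=\|qJ_{0,t}\|$, we have $\pi^\beta_t=(\pi^p_t+\pi^q_t)/2$. By Lemma \ref{approx} and (T2), for each fixed $t$,
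\[
E^\nu\|\pi^\nu_t-\pi^\beta_t\|\longrightarrow\tfrac12E^p\|p_t-q_t\|=1\qquad\text{as }\sigma\to0 .
\]
So (b) fails as well. \qed

\section{Proof for the nonergodic case}\label{s6}

We prove Theorem \ref{nonerg}. The minimum in \eqref{kappa} is attained, so (c) implies (b) by Proposition \ref{zeros}. Theorem \ref{cheeger} shows that (b) implies (a). If (c) fails for a pair $p,q$, then $\Phi_T((p-q)/2)=0$ for all $T$, and \eqref{conv} shows that (a) fails.

Now let $\sigma>0$, and let $\mathbb S$ be a union of ergodic classes $\mathbb S_j$ with invariant distributions $\mu^j$. Let $\mathcal L_j$ be the law of $h(X)$ under $P^{\mu^j}$. If $\mathcal L_j=\mathcal L_k$ with $j\ne k$, then the pair $\mu^j,\mu^k$ violates (c).

Conversely, suppose that $p,q$ violate (c). Then no class is charged by both, and $h(X)$ has the same law under $P^p$ and $P^q$. Shifting time to infinity gives
\[
\sum_jp(\mathbb S_j)\mathcal L_j=\sum_jq(\mathbb S_j)\mathcal L_j .
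\]
Distinct ergodic laws are mutually singular, so two of the $\mathcal L_j$ must coincide. \qed

\appendix
\section{Proof of Lemma \ref{approx}}

The process $Y$ is a function of $Z$ and the independent noise $W$. Hence $\pi^p_t=E^p(p_t|\Y_t)$, and for any $\Y_t$-measurable vector $\hat p$,
\[
E^p\|\pi^p_t-p_t\|\le2E^p\|\hat p-p_t\| .
\]
We construct a suitable $\hat p$. Let $d$ be the least distance between distinct values of $h$, and put $\Delta=16\eps\ell/d^2$.

If $t\le10\Delta$, take $\hat p=p$. The process $Z$ jumps on $[0,t]$ with probability $O(t)$, and otherwise $\|p_t-p\|=O(t)$. This proves the lemma in that case, so assume $t>10\Delta$.

\medskip
\noindent\emph{Recovering the block path.} Divide $[0,t]$ into equal cells of length between $\Delta$ and $2\Delta$. Label each cell by the block whose value of $h$ is closest to the mean slope of $Y$ on that cell. If the label of an interior cell differs from those of both neighbors, replace it by the preceding label. This defines a block path $\hat z$. Let $\hat p$ be the normalization of $pM(\hat z)$, or $\hat p=p$ if that vector vanishes.

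Let $\Omega_1$ be the event that the mean slope of $\sigma W$ on each cell is less than $d/2$ in absolute value, and that all sojourn times $s_0,\dots,s_k$ of $Z$ in $[0,t]$, including the first and the last, exceed $10\Delta$. The jump times of $X$ can be included in a Poisson process of rate $\lambda=\max_i|\lambda_{ii}|$. Together with the Gaussian tail bound, this gives
\[
P^p(\Omega_1^c)\le2\eps^2t/\Delta+C(1+t)\Delta\le C(1+t)\Delta .
\]
On $\Omega_1$, every cell on which $Z$ is constant gets the correct label, and every sojourn contains at least four whole cells. So $\hat z$ has the same word as the true path $z$, and its jump times are displaced by at most $2\Delta$. Its sojourn times thus satisfy $|\hat s_j-s_j|\le4\Delta<s_j/2$. If $k=0$, then $\hat z=z$.

\medskip
\noindent\emph{Dependence on the sojourn times.} A nonzero entry of $S_B(s)$ has the form $e^{-\lambda s}f(s)$, where $f(s)=\sum_ja_js^j$ and $0\le a_j\le C^j/j!$. If $a_{j_0}$ is the first nonzero coefficient, then $f(s)\ge a_{j_0}s^{j_0}$ and $f(2s)\le Cs^{j_0}e^{Cs}$. By the Jensen inequality,
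\[
2^{sf'(s)/f(s)}\le f(2s)/f(s)\le Ce^{Cs}.
\]
So the logarithmic derivative of that entry is at most $C(1+1/s)$ in absolute value.

All factors of $M(z)$ are nonnegative. Therefore, on $\Omega_1$, corresponding nonzero entries of $M(\hat z)$ and $M(z)$ have ratio in $[e^{-\rho},e^\rho]$, where
\[
\rho=C\Delta\,I(k\ge1)\sum_{j=0}^k(1+1/s_j).
\]
It follows that $\|\hat p-p_t\|\le C\rho$ on $\Omega_1$.

When $k\ge1$, each sojourn has one endpoint at a point of the Poisson process, and the other at another such point, at $0$, or at $t$. Summing over all such pairs at distance between $\Delta$ and $1$, and bounding $1/s_j$ by $1$ for the longer sojourns, we obtain
\[
E^p(\rho;\Omega_1)\le C\Delta(1+t)\Big(1+\int_\Delta^1\frac{ds}s\Big)\le C(1+t)\eps\ell^2 .
\]
Together with the bound on $P^p(\Omega_1^c)$, this proves the lemma. \qed

\begin{thebibliography}{99}

\bibitem{AZ} R. Atar and O. Zeitouni, \emph{Lyapunov exponents for finite state nonlinear filtering}, SIAM J. Control Optim. 35 (1997), 36--55.

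\bibitem{BCL} P. Baxendale, P. Chigansky and R. Liptser, \emph{Asymptotic stability of the Wonham filter: ergodic and nonergodic signals}, SIAM J. Control Optim. 43 (2004), 643--669.

\bibitem{BFPP} T. Benoist, M. Fraas, Y. Pautrat and C. Pellegrini, \emph{Invariant measure for quantum trajectories}, Probab. Theory Related Fields 174 (2019), 307--334.

\bibitem{BAGG} M. Bompais, N. H. Amini, J. P. Garrahan and M. Gu\c t\u a, \emph{The rate of purification of quantum trajectories}, arXiv:2601.14023.

\bibitem{Bo} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed., Springer, 1991.

\bibitem{CW} A. Carbery and J. Wright, \emph{Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$}, Math. Res. Lett. 8 (2001), 233--248.

\bibitem{CK} T. Chen and S. Kiefer, \emph{On the total variation distance of labelled Markov chains}, in Proceedings of CSL-LICS, 2014.

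\bibitem{CvH} P. Chigansky and R. van Handel, \emph{A complete solution to Blackwell's unique ergodicity problem for hidden Markov chains}, Ann. Appl. Probab. 20 (2010), 2318--2345.

\bibitem{CF} S. N. Cohen and E. Fausti, \emph{Exponential contractions and robustness for approximate Wonham filters}, arXiv:2305.02256.

\bibitem{DZ} B. Delyon and O. Zeitouni, \emph{Lyapunov exponents for filtering problems}, in Applied Stochastic Analysis, Gordon and Breach, 1991, 511--521.

\bibitem{Kai} T. Kaijser, \emph{A limit theorem for partially observed Markov chains}, Ann. Probab. 3 (1975), 677--696.

\bibitem{KM} J. W. Kim and P. G. Mehta, \emph{Variance decay property for filter stability}, arXiv:2305.12850.

\bibitem{KMM} J. W. Kim, P. G. Mehta and S. Meyn, \emph{The conditional Poincar\'e inequality for filter stability}, arXiv:2103.14631.

\bibitem{LS} G. F. Lawler and A. D. Sokal, \emph{Bounds on the $L^2$ spectrum for Markov chains and Markov processes: a generalization of Cheeger's inequality}, Trans. Amer. Math. Soc. 309 (1988), 557--580.

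\bibitem{MK} H. Maassen and B. K\"ummerer, \emph{Purification of quantum trajectories}, IMS Lecture Notes Monogr. Ser. 48 (2006), 252--261.

\bibitem{Me} P. G. Mehta, \emph{Duality theory for filter stability in hidden Markov models}, arXiv:2610.15085.

\bibitem{vH} R. van Handel, \emph{Observability and nonlinear filtering}, Probab. Theory Related Fields 145 (2009), 35--74.

\bibitem{W} W. M. Wonham, \emph{Some applications of stochastic differential equations to optimal nonlinear filtering}, J. SIAM Control Ser. A 2 (1965), 347--369.

\end{thebibliography}

\end{document}
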